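\documentclass[10pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathscr B}
\newcommand{\Sc}{\mathscr S}
\newcommand{\I}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\title{Non-smooth saddle-node bifurcations in continuous time:\\ general forcing and the sharp frequency condition}
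\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for any number of frequencies, the frequency vectors for which quasiperiodically driven concave scalar differential equations undergo non-smooth saddle-node bifurcations on a non-empty $\cC^2$-open set of families. They are exactly those whose linear flow does not recur superexponentially fast. For these vectors, and for no others, every $\cC^2$-forcing term with a unique non-degenerate maximum produces a non-smooth bifurcation of the logistic equation at large growth rates. This confirms an expectation of Fuhrmann, who treated radial bump functions and Diophantine frequencies. For all remaining frequency vectors, the generic bifurcation is smooth.
\end{abstract}

\section{Introduction}
A population which grows by the logistic law and is harvested more and more heavily collapses in a saddle-node bifurcation. If the harvest varies quasiperiodically, the two equilibria become invariant graphs over a torus, and these may collide without merging. Such a bifurcation is called non-smooth. It creates a strange non-chaotic attractor (SNA), and the Lyapunov exponent of the attractor stays away from zero up to the collapse. The consequences for early-warning signals are discussed in \cite{RFJ}.

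For forced interval maps, non-smooth bifurcations were established by J\"ager \cite{Jager} and, on $\cC^2$-open sets of families, by Fuhrmann \cite{F1}. In \cite{F3}, Fuhrmann turned to the vector fields
\begin{equation}\label{eq:logistic}\tag{$\ast$}
F_\beta(\theta,x)=-bx^2+b-\frac{\beta b}{1-b^{-1/2}}\,g(\theta),\qquad \beta\in[0,1],
\end{equation}
driven by a Diophantine frequency vector. He proved that the bifurcation is non-smooth for large $b$ if $g$ is a radial bump function with small support, and he deduced that non-smooth bifurcations have non-empty $\cC^2$-interior \cite[Theorems~2.1 and~2.2]{F3}. He also expressed the belief that any $\cC^2$-function $g$ with a unique non-degenerate global maximum would do \cite[Section~2]{F3}.

We prove this, and we find the exact set of frequency vectors for which each of the two statements holds (Theorem~\ref{thm:main}). The positive part applies to general concave nonlinearities and gives the leading term of the Lyapunov exponents. The negative part shows that outside this set of frequencies no non-smooth bifurcation is robust.

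The closest other work concerns Schr\"odinger equations, of which \eqref{eq:logistic} is the Riccati form. In continuous time, positive Lyapunov exponents at low energies were obtained by Sorets and Spencer for a sum of two cosines \cite{SS} and by Bjerkl\"ov for analytic potentials with finitely many global minima \cite{B06}. Bjerkl\"ov also treated finitely differentiable potentials with two frequencies \cite{B07a}, in a regime beyond the bifurcation point (see the discussion in \cite[Section~2]{F3}). For $\cC^2$-potentials in discrete time and with one frequency, see \cite{B07b,WZ} in the Diophantine case and \cite{LK} for weakly Liouvillean frequencies. Particular smooth cocycles at which the Lyapunov exponent is discontinuous are constructed in \cite{WY,LTY}.

Our positive result uses nested critical regions, in the tradition of Young \cite{Young}, Bjerkl\"ov \cite{B07b} and Fuhrmann \cite{F1}. It starts from a rescaling which is familiar from slow passages through transcritical points \cite{KS}. The negative result combines semi-continuity with Baire's theorem, as in the Bochi--Ma\~n\'e theorem \cite{Bochi}. Its main step is a perturbation which flattens the critical values of periodic approximants, one direction at a time. It ends with the contact set argument of Alexandrov, Bakelman and Pucci (see \cite{CC}).

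The rest of this section fixes the setting. The results are stated in Section~\ref{sec:results} and proved in Sections~\ref{sec:pre}--\ref{sec:logistic}.

\subsection{Setting and notation}
Let $\T=\R/\Z$, $D\geq2$ and $d=D-1$. The entries of $\rho\in\R^D$ are always rationally independent. We write $\|\cdot\|$ for the Euclidean distance to the integer lattice.

\begin{defn}
The \emph{recurrence exponent} of $\rho$ is
\[
\B(\rho)=\limsup_{t\to\infty}\frac1t\log\frac1{\|t\rho\|}\in[0,\infty].
\]
\end{defn}
For $D=2$ and $\rho=(\omega,1)$, this is the usual quantity $\limsup q_n^{-1}\log q_{n+1}$, formed with the continued fraction denominators of $\omega$. In general, $\B(\rho)=0$ as soon as a single ratio $\rho_i/\rho_j$ is Diophantine.

Let $X=[\gamma^-,\gamma^+]$ be an interval of length $|X|>0$ and let $\Gamma=\T^D\times X$. Given $F\in\cC^2(\Gamma)$, a \emph{solution over $\theta$} is an $X$-valued solution of
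\[
\dot x=F(\theta+t\rho,x).
\]
It is \emph{entire} if it is defined on $\R$. Partial derivatives are often written as subscripts, and $F_w=\p_wF$ is the derivative with respect to $\theta$ in the direction $w$. An \emph{invariant graph} is a measurable map $\phi\colon\T^D\to X$ such that $t\mapsto\phi(\theta+t\rho)$ is a solution for each $\theta$. Graphs which agree almost everywhere are identified. The \emph{Lyapunov exponent} of $\phi$ is $\lambda(\phi)=\int F_x(\theta,\phi(\theta))\,d\theta$.

We call $F$ \emph{admissible} if $F_{xx}<0$ on $\Gamma$ and $F(\cdot,\gamma^\pm)<0$, and \emph{viable} if, in addition, it has an entire solution. In that case there is an entire solution over every $\theta$, by compactness and minimality of the base flow. The smallest and the largest ones define invariant graphs $\phi_F^-\leq\phi_F^+$, and we put
\[
G(F)=\int_{\T^D}(\phi_F^+-\phi_F^-)\,d\theta .
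\]

\subsection{Non-autonomous saddle-node bifurcations}
Following \cite{F3}, let $\Sc$ be the set of families $(F_\beta)_{\beta\in[0,1]}\in\cC^2([0,1]\times\Gamma)$ such that
\begin{enumerate}[(S1)]
\item $F_\beta(\cdot,\gamma^\pm)\leq0$;
\item $F_0$ has two continuous invariant graphs and $F_1$ has no invariant graph;
\item $\p_\beta F_\beta\leq0$, with strict inequality on some fibre $\{\theta_0\}\times X$;
\item $\p_x^2F_\beta<0$.
\end{enumerate}
The interior of $\Sc$ is denoted by $\Sc^\circ$. Its elements consist of admissible fields.

\begin{thm}[\cite{NO,AJ}, see {\cite[Section~1.2]{F3}}]\label{thm:sn}
For each family in $\Sc$ there is $\beta_c\in(0,1)$ with the following properties. For $\beta<\beta_c$, there are two continuous invariant graphs, one strictly above the other. For $\beta>\beta_c$, there is no invariant graph. For $\beta=\beta_c$, either there is exactly one invariant graph, and its Lyapunov exponent vanishes, or there are exactly two, and neither has a continuous representative.
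\end{thm}
The bifurcation is called \emph{smooth} in the first case and \emph{non-smooth} in the second. If $F_{\beta_c}$ is admissible, it is thus non-smooth precisely when $G(F_{\beta_c})>0$. An \emph{SNA} is an invariant graph with negative Lyapunov exponent and no continuous representative.

\section{Main results}\label{sec:results}
Let $\mathscr G$ be the set of $\cC^2$-functions $g\colon\T^D\to[0,1]$ which take the value $1$ at exactly one point and have a non-degenerate Hessian there. We consider \eqref{eq:logistic} on $X=[-2,2]$. All its entire solutions lie in $[-1,1]$.

\begin{thm}\label{thm:main}
For rationally independent $\rho\in\R^D$, $D\geq2$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\B(\rho)<\infty$.
\item For every $g\in\mathscr G$, the family \eqref{eq:logistic} undergoes a non-smooth saddle-node bifurcation for all sufficiently large $b$.
\item The families in $\Sc$ which undergo a non-smooth bifurcation form a set with non-empty interior in $\cC^2([0,1]\times\Gamma)$.
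\end{enumerate}
If these conditions hold, the two invariant graphs of \eqref{eq:logistic} at $\beta_c$ satisfy
\begin{equation}\label{eq:lyap}
\lim_{b\to\infty}\frac{\lambda(\phi^\pm)}b=\mp2\int_{\T^D}\sqrt{1-g(\theta)}\,d\theta .
\end{equation}
If they fail, then for a $\cC^2$-dense set of $g\in\mathscr G$ the bifurcation of \eqref{eq:logistic} is smooth for all sufficiently large integers $b$.
\end{thm}

Both directions come from more general statements. The first one does not need the quadratic form of \eqref{eq:logistic}.

\begin{defn}
An admissible field $f_*$ is \emph{simply pinched} if $M_*(\theta)=\max_xf_*(\theta,x)$ is non-negative, vanishes at exactly one point, and has a positive definite Hessian there. We denote the zeros of $f_*(\theta,\cdot)$ by $a^-(\theta)\leq a^+(\theta)$.
\end{defn}
Here the maximum is attained at a unique interior point $z_*(\theta)$. The function $z_*$ is $\cC^1$, and $M_*$ is $\cC^2$ because $DM_*=D_\theta f_*(\cdot,z_*)$.

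\begin{thm}\label{thm:pos}
Let $\B(\rho)<\infty$, let $f_*$ be simply pinched and let $\eps>0$. There are $b_0$ and a $\cC^2$-neighbourhood $\mathcal V$ of $f_*$ such that
\[
\int_{\T^D}|\phi^\pm_{bf}-a^\pm|\,d\theta<\eps
\]
whenever $b\geq b_0$, $f\in\mathcal V$ and $bf$ is viable. In particular, if $\eps$ is small, a family in $\Sc$ undergoes a non-smooth bifurcation whenever $F_{\beta_c}\in b\mathcal V$ for some $b\geq b_0$.
\end{thm}
Note that $\mathcal V$ does not shrink as $b$ grows. The converse is quantitative as well.

\begin{thm}\label{thm:neg}
There is an absolute constant $N_0$ such that the families with a smooth bifurcation are residual in the open set
\[
\big\{(F_\beta)\in\Sc^\circ\colon\ N_0\max\nolimits_{[0,1]\times\Gamma}|\p_xF_\beta|<\B(\rho)\big\}.
\]
In particular, they are residual in $\Sc^\circ$ if $\B(\rho)=\infty$.
\end{thm}

\begin{rem}
Some assumption on the maximum of $g$ is needed in Theorem~\ref{thm:main}(ii): if $g$ depends on one coordinate only, the equation is periodic and the bifurcation is smooth. Theorem~\ref{thm:neg} concerns the $\cC^2$-topology, which is the one used in \cite{F3}. We make no claim about finer topologies.
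\end{rem}

\section{Prerequisites}\label{sec:pre}
\subsection{Comparison of solutions}
Let $F$ be admissible. Solutions can leave $X$ only through $\gamma^-$ in forward time and only through $\gamma^+$ in backward time. We use three elementary facts.

\begin{enumerate}[(C1)]
\item Suppose there is a \emph{subsolution} over $\theta$, that is, a $\cC^1$-function $y\colon\R\to X$ with $\dot y\leq F(\theta+t\rho,y)$. Then the solutions with $x(-T)=\gamma^+$ stay above $y$ and decrease to the largest entire solution as $T\to\infty$. Those with $x(T)=\gamma^-$ stay below $y$ and increase to the smallest one. Hence, if $F$ is viable and $\tilde F\geq F$ is admissible, then $\tilde F$ is viable and $G(\tilde F)\geq G(F)$. The construction also works for rational frequency vectors, where it yields periodic solutions.
\item If fields converge uniformly and frequency vectors converge, then entire solutions accumulate at entire solutions, by the Arzel\`a--Ascoli theorem. So viability is a closed condition among admissible fields. By Fatou's lemma, $G$ is upper semi-continuous on the viable fields.
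\item The \emph{time reversal} $x(t)\mapsto-x(-t)$ replaces $F$ by the admissible field $F(-\theta,-x)$ on $\T^D\times(-X)$. It preserves the hypotheses of Theorem~\ref{thm:pos}.
\end{enumerate}

\begin{lem}\label{lem:riccati}
Let $A\geq0$ and $B,T>0$. If $\dot u\leq A-Bu^2$ on $[-T,0]$, then $u(0)\leq\sqrt{2A/B}+2/(BT)$. If the inequality holds on $[0,T]$, then $-u(0)$ obeys the same bound.
\end{lem}
\begin{proof}
If $u(0)>\sqrt{2A/B}$, then $u\geq u(0)$ and $\dot u\leq-Bu^2/2$ on $[-T,0]$. Thus $1/u(0)\geq BT/2$. For the second assertion, consider $-u(-t)$.
\end{proof}

\subsection{Derivatives of the flow}
Along a solution, put $\cE(t',t)=\exp\int_{t'}^tF_x$. Let $\xi(t)$ be the solution over $\theta$ with $\xi(t_0)=x$. The variational equations give
\begin{equation}\label{eq:var}
\begin{aligned}
\xi_x(t)&=\cE(t_0,t), &
\xi_{xx}(t)&=\cE(t_0,t)\int_{t_0}^tF_{xx}\,\xi_x\,dt',\\
\xi_w(t)&=\int_{t_0}^tF_w\,\cE(t',t)\,dt',\quad &
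\xi_{wx}(t)&=\cE(t_0,t)\int_{t_0}^t(F_{wx}+F_{xx}\xi_w)\,dt',
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq:var2}
\xi_{ww}(t)=\int_{t_0}^t\big(F_{ww}+2F_{wx}\xi_w+F_{xx}\xi_w^2\big)\,\cE(t',t)\,dt'.
\end{equation}

\subsection{Returns to a Poincar\'e section}
Dividing $\rho$ and $F$ by $|\rho_D|$ divides $\B(\rho)$ by $|\rho_D|$ and does not change the invariant graphs. After reflecting the last coordinate if necessary, we may therefore assume in the proofs of Theorems~\ref{thm:pos} and~\ref{thm:neg} that
\[
\rho=(\omega,1),\qquad\omega\in\R^d .
\]
If $n$ is the integer nearest to $t$, then $\|n\omega\|\leq(1+|\omega|)\|t\rho\|$. Hence $\B(\rho)=\limsup n^{-1}\log(1/\|n\omega\|)$. We identify $\T^d$ with $\T^d\times\{0\}$ and $\R^d$ with $\R^d\times\{0\}$. From now on, $w$ denotes a unit vector in $\R^d$.

\begin{lem}\label{lem:sum}
If $\B(\rho)<\infty$, there is $C_\omega$ such that $\sum_{n=1}^N\log^+(1/\|n\omega\|)\leq C_\omega N$ for all $N\in\N$.
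\end{lem}
\begin{proof}
It suffices to prove this for the maximum norm. Let $q$ minimise $\|q\omega\|$ in $\{1,\dots,N\}$ and write $\delta=\|q\omega\|=|q\omega-p|$ with $p\in\Z^d$. Then $\delta\geq e^{-Cq}$ with $C=C(\omega)$. By minimality, the subgroup $H\subseteq\T^d$ generated by $p/q$ has order $q$.

A cube of side $4r$ contains at most $1+8rq$ points of $H$. Indeed, if it contains two, then some coordinate projection of $H$ is a subgroup of $\T$ of order $m\geq1/(4r)$, and so the cube contains at most $(4rm+1)q/m\leq8rq$ points.

Consider a block of at most $q$ consecutive integers $n=n_0+j$ in $[1,N]$. The point $n\omega$ is within $\delta$ of $n_0\omega+jp/q$. So the number of $n$ in the block with $\|n\omega\|\leq r$ is at most $1+8rq$ for $r\geq\delta$, and it is zero for $r<\delta$. The block thus contributes at most $\int_\delta^1(1+8rq)\,dr/r\leq(C+8)q$ to the sum. At most $2N/q$ blocks cover $[1,N]$.
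\end{proof}

\section{Occurrence of a non-smooth bifurcation}\label{sec:pos}
In this section we prove Theorem~\ref{thm:pos}. Consider a sequence of pairs $(f,b)$ such that $f\to f_*$ in $\cC^2$, $b\to\infty$, and $F=bf$ is viable. It suffices to show that $\phi_F^\pm\to a^\pm$ in measure along a subsequence. We suppress the index of the sequence, and all statements refer to its sufficiently late members. Positive constants $c,C$ do not depend on the index.

\subsection{A single passage}
Let $M(\theta)=f(\theta,z(\theta))$ be the maximum of $f(\theta,\cdot)$. Then $z\to z_*$ in $\cC^1$ and $M\to M_*$ in $\cC^2$. After a convergent sequence of translations of $\T^D$, we may assume that $M$ and $M_*$ are minimal at $0$. Then $(0,z(0))$ is a critical point of $f$, and $\mu=M(0)$ tends to $0$.

We use the coordinates $\theta=s+t\rho$, where $s\in\T^d$ and $|t|\leq1/2$, and put
\[
u=x-z(\theta),\qquad r=(\|s\|^2+t^2)^{1/2},\qquad\varrho=(r^2+|\mu|)^{1/2}.
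\]
By Taylor's theorem,
\begin{equation}\label{eq:fx}
cu^2\leq-uf_x\leq Cu^2,\qquad|f_w|\leq C(r+|u|),
\end{equation}
and along any solution
\begin{equation}\label{eq:udot}
b(\mu+cr^2-Cu^2)-C\ \leq\ \dot u\ \leq\ b(\mu+Cr^2-cu^2)+C .
\end{equation}
Let $S=\sqrt b\,s$, $\tau=\sqrt b\,t$ and $U=\sqrt b\,u$, and let a prime denote $d/d\tau$. The upper bound reads
\begin{equation}\label{eq:U}
U'\leq b\mu+C(1+|S|^2+\tau^2)-cU^2 .
\end{equation}
Suppose $\mu\leq0$ and apply this to an entire solution over $s=0$. Lemma~\ref{lem:riccati} gives $|U(\pm1)|\leq C$, while $U(1)-U(-1)\leq2b\mu+C$. Hence $b\mu\geq-C$ in all cases.

The lower bound in \eqref{eq:udot} now provides constants $c_1\in(0,1)$ and $K$ such that the strip $|u|\leq c_1\varrho$ lies in the interior of $\Gamma$ and
\begin{equation}\label{eq:strip}
\dot u\geq cb\varrho^2\geq2\qquad\text{if }|u|\leq c_1\varrho\text{ and }\varrho\geq K/\sqrt b .
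\end{equation}
Fix a smooth function $\zeta$ on $\T^D$ with $|\zeta-z_*|<c_1/8$. At a time $t\in\Z+1/2$, we call a solution over $s\in\T^d$ \emph{high} if $x(t)\geq\zeta(s+t\rho)$ and \emph{low} if $x(t)\leq\zeta(s+t\rho)$. Since $|\dot\varrho|\leq1$, \eqref{eq:strip} shows that a solution which is high at $-1/2$ satisfies
\begin{equation}\label{eq:above}
u\geq c_1\varrho\quad\text{from time }-1/2+C/b\text{ on, for as long as }\varrho\geq K/\sqrt b .
\end{equation}

\begin{lem}\label{lem:passage}
After passing to a subsequence, there are a constant $c_2>0$ and sets $\I_0\subseteq\T^d$, each empty or a ball about $0$ of radius $O(b^{-1/2})$, with the following properties. Let $\alpha=e^{c_2b}$, and consider a solution over $s$ which is high at $-1/2$, with value $x$ there.
\begin{enumerate}[(a)]
\item If $s\notin\I_0$, the solution exists up to time $1/2$ and is high there. Moreover, $\cE(-1/2,1/2)\leq\alpha^{-1}$, and $\cE(t',t)\leq b$ for $-1/2\leq t'\leq t\leq1/2$.
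\item If $s\in\I_0$, the solution exists up to time $0$, and its value $\xi(s,x)$ at that time satisfies
\[
\xi_{ww}\geq1,\qquad|\xi_x|,\ |\xi_{xx}|,\ |\xi_{wx}|\leq\alpha^{-1}.
\]
\end{enumerate}
The same holds after time reversal, with the same $\I_0$ and $\alpha$.
\end{lem}
\begin{proof}
If $\varrho\geq K/\sqrt b$ at $t=0$, the conclusion of (a) follows from \eqref{eq:fx} and \eqref{eq:above}. If $b\mu\to\infty$ along a subsequence, this covers all $s$ and we take $\I_0=\emptyset$. So we may assume that $b\mu$ converges.

\emph{The limit equation.} Put $Y=\sqrt b\,(x-z(0))-Dz_*(0)(S,\tau)$ and $\sigma=-\frac12\p_x^2f_*(0,z_*(0))>0$. As a function of $(S,\tau,Y)$, the field $bf$ has uniformly bounded second derivatives and converges in $\cC^2_{\rm loc}$ to
\[
\lim b\mu+Q(S,\tau)-\sigma Y^2,\qquad Q=\tfrac12D^2M_*(0).
\]
Completing the square, write $Q=\sigma Y_0^2+Q_0(S)$, where $Q_0$ is positive definite and $Y_0$ is a linear form in $(S,\tau)$ with $\p_\tau Y_0=-\kappa<0$. The equation for $Z=Y-Y_0$ then converges, in the same sense, to
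\begin{equation}\label{eq:limit}
Z'=\nu+Q_0(S)-\sigma Z(Z+2Y_0)
\end{equation}
for some constant $\nu$. This equation is invariant under $(S,\tau,Z)\mapsto-(S,\tau,Z)$.

Call a maximal solution of \eqref{eq:limit} \emph{incoming} if it is defined and satisfies $Y\geq0$ near $-\infty$, and \emph{outgoing} if it is defined and satisfies $Y\leq0$ near $+\infty$. We claim that at all times
\begin{equation}\label{eq:sign}
\operatorname{sign}Z=\begin{cases}\phantom{-}\operatorname{sign}(\nu+Q_0(S))&\text{for incoming solutions,}\\-\operatorname{sign}(\nu+Q_0(S))&\text{for outgoing solutions.}\end{cases}
\end{equation}
By symmetry, it suffices to consider an incoming solution. Near $-\infty$ we have $Y,Y_0\geq0$, so $Z+2Y_0\geq|Z|$. If $\nu+Q_0(S)\geq0$ and $Z<0$ at some time, then $Z<0$ at all earlier times, and $|Z|'\leq-\sigma Z^2$ near $-\infty$. This contradicts Lemma~\ref{lem:riccati} with $A=0$ and $T\to\infty$. In the same way, $Z>0$ is impossible if $\nu+Q_0(S)\leq0$. Since $Z'=\nu+Q_0(S)$ at zeros of $Z$, the claim follows.

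Take any sequence of solutions which are high at $-1/2$ and for which $\sqrt b\,s$ converges to some $S$. By \eqref{eq:U}, \eqref{eq:above} and Lemma~\ref{lem:riccati}, $U$ is non-negative and bounded on each compact subset of $(-\infty,-K]$. Also, $U-Y\to0$ on bounded sets. So a subsequence converges to an incoming solution, locally uniformly on the interval of existence of the latter.

Over $s=0$, the solutions with $x(-1/2)=\gamma^+$ and $x(1/2)=\gamma^-$ are separated by an entire solution. Both therefore exist on $[-1/2,1/2]$, and their rescalings are locally bounded by Lemma~\ref{lem:riccati}. In the limit we obtain an incoming solution which lies above or on an outgoing one. By \eqref{eq:sign}, $\nu\geq0$. For a convergent sequence as in the previous paragraph, two cases remain.

\emph{Case 1: $\nu+Q_0(S)>0$.} The limit $Z$ is positive, so it exists for all times and is not outgoing. Hence $Y(\tau_1)>0$ for some $\tau_1\geq K$. Our solutions thus have $u>0$ at time $\tau_1/\sqrt b$. By \eqref{eq:strip}, $u$ stays positive and the solutions are high at $1/2$. By \eqref{eq:fx} and \eqref{eq:above}, we have $f_x\leq0$ outside the intervals $[-1/2,-1/2+C/b]$ and $[-K/\sqrt b,\tau_1/\sqrt b]$, and $f_x\leq-c|t|$ between them. The integral of $b|f_x|$ over these two intervals stays bounded. So the conclusion of (a) holds along the sequence, with a constant $c_2$ which depends only on the constants in \eqref{eq:fx} and \eqref{eq:above}.

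\emph{Case 2: $\nu=0$ and $S=0$.} Now $Z\equiv0$. Split $[-1/2,0]$ at the times $-1/2+C/b$ and $-K/\sqrt b$. On the two outer intervals, the integral of $b(|f_x|+|f_w|)$ stays bounded. On the middle one, $f_x\leq-c|t|$ and $|f_w|\leq C|f_x|$. It follows that
\begin{equation}\label{eq:gauss}
\cE(t',t)\leq Ce^{-cb(t'^2-t^2)}\qquad(-1/2\leq t'\leq t\leq0),
\end{equation}
and that $\xi_w$, which solves $\dot\xi_w=b(f_w+f_x\xi_w)$, is uniformly bounded on $[-1/2,0]$. By \eqref{eq:var}, this gives the bounds on $\xi_x$, $\xi_{xx}$ and $\xi_{wx}$ in (b).

We may assume that the directions $w$ converge. The derivative of the rescaled solution $Z$ with respect to $S$ in the direction $w$ differs from $\xi_w$ by a bounded constant. So it accumulates only at solutions of $V'=2\sigma\kappa\tau V$ which are bounded on $(-\infty,0]$. The only such solution is $V=0$. Now apply \eqref{eq:var2} in the coordinates $(S,\tau,Z)$. By \eqref{eq:gauss} and dominated convergence,
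\[
b^{-1/2}\xi_{ww}(s,x)\ \longrightarrow\ 2Q_0(w)\int_{-\infty}^0e^{-\sigma\kappa\tau^2}\,d\tau>0 .
\]
So the conclusion of (b) holds along the sequence.

\emph{Choice of $\I_0$.} If $\nu>0$, take $\I_0=\emptyset$. If $\nu=0$, there is $\eps_0>0$ such that (b) holds on the ball $\I_0$ of radius $\eps_0/\sqrt b$. Otherwise a diagonal sequence of counterexamples would contradict Case~2. For either choice, a sequence of counterexamples to (a) would have $\sqrt b\,\|s\|\leq K$ and would contradict Case~1. Time reversal preserves $\nu$, and $\eps_0$ and $c_2$ may be decreased. This gives the last assertion.
\end{proof}

\subsection{The critical regions}
Let $t_1\leq t_2$ lie in $\Z+1/2$. We call $[t_1,t_2]$ \emph{passable} for $s$ if the solution over $s$ which starts on the graph of $\zeta$ at time $t_1$ exists up to $t_2$ and is high there. Then the same is true for every solution which is high at $t_1$, so passable intervals can be concatenated. An equivalent condition is that the solution which ends on the graph of $\zeta$ at $t_2$ exists back to $t_1$ and is low there. The notion is thus symmetric under time reversal.

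We next single out times which are far from all close returns of the rotation. With $\diam\emptyset=0$, let
\[
\mathcal R=\{n\in\Z\setminus\{0\}\colon\|n\omega\|\leq\diam\I_0\},\qquad
\ell(n)=4+\frac{12}{\log\alpha}\log\frac1{\|n\omega\|}.
\]
Call $t\in\Z+1/2$ \emph{free} if $|t-n|>\ell(n)$ for all $n\in\mathcal R$. The set of free times is symmetric about $0$.

Since $\diam\I_0\to0$, distinct elements of $\mathcal R\cup\{0\}$ are at least $n_0$ apart, where $n_0\to\infty$. By Lemma~\ref{lem:sum}, it follows that $\ell(n)\leq|n|/2$ on $\mathcal R$. Hence, for every real $N>0$, the number of non-free times in $[0,N]$ is at most
\begin{equation}\label{eq:free}
\sum_{n\in\mathcal R,\ 0<n\leq2N}(2\ell(n)+1)\ \leq\ \Big(\frac{18}{n_0}+\frac{48C_\omega}{\log\alpha}\Big)N ,
\end{equation}
and the factor in front of $N$ tends to zero. In particular, $\pm1/2$ and $\pm3/2$ are free, and we can choose a free time $T_k\in[2^k,2^{k+1}]$ for each $k\geq1$. Define
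\[
\I_k=\{s\in\I_{k-1}\colon[-T_k,T_k]\text{ is not passable for }s\}.
\]
A \emph{visit} of $s$ is an integer $n$ with $s+n\omega\in\I_0$. It has \emph{order} $k$ if $s+n\omega\in\I_{k-1}\setminus\I_k$. Its \emph{window} is then the interval $[n-T_k,n+T_k]$, which is passable for $s$. If $s+n\omega$ lies in all the sets $\I_k$, the order is infinite and the window is $\R$.

\begin{prop}\label{prop:ind}
For all sufficiently late members of the sequence, the following holds for every $k\geq1$.
\begin{enumerate}[(a)]
\item Suppose all visits of $s$ in $[t_1,t_2]$ have order at most $k$ and have their windows in $[t_1,t_2]$. Then $[t_1,t_2]$ is passable for $s$.
\item The set $\I_k$ is convex and $\diam\I_k\leq\alpha^{-T_k/3}$.
\end{enumerate}
\end{prop}
\begin{proof}
Assume (b) for $1,\dots,k-1$. For $1\leq j\leq k$ and $n\neq0$, we then have
\begin{equation}\label{eq:window}
s,\ s+n\omega\in\I_{j-1}\quad\Longrightarrow\quad n\in\mathcal R\ \text{ and }\ T_j\leq\ell(n).
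\end{equation}
Indeed, $T_1\leq4$, and for $j\geq2$ we have $T_j\leq4T_{j-1}$ and $\|n\omega\|\leq\alpha^{-T_{j-1}/3}$.

(a) We use induction on the number of visits in $[t_1,t_2]$. If there is none, apply Lemma~\ref{lem:passage}(a). Otherwise, shift time so that $0$ is a visit of maximal order $j$. By \eqref{eq:window}, the windows of the other visits in $[t_1,t_2]$ contain no free time, and hence avoid $\pm T_j$. So $[t_1,-T_j]$ and $[T_j,t_2]$ satisfy the hypothesis with fewer visits. They are passable, and so is $[-T_j,T_j]$.

(b) Let $s\in\I_{k-1}$. A visit $n$ with $0<|n|<T_k$ has order less than $k$, since otherwise $T_k\leq\ell(n)\leq|n|/2$. By \eqref{eq:window}, its window contains no free time. By (a), $[-T_k,t]$ is therefore passable for every free $t\in[-T_k,0)$.

Take a solution over $s$ which is high at $-T_k$. Let $m=T_k-1/2$, and let $x_j$ be its value at time $-j-1/2$, for $0\leq j\leq m$. The solution is high at $-1/2$. Write $x_{j-1}=\Xi_j(s,x_j)$ for the $j$-th step, put $A_j=\p_x\Xi_j$, and let $N_j$ bound the first and second derivatives of $\Xi_j$ at $(s,x_j)$. By \eqref{eq:var} and \eqref{eq:var2}, we can arrange that $A_j,N_j\leq\alpha^p$ for a constant $p$.

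If $j+1/2$ is free, then $x_j$ is high and $-j$ is not a visit. In this case Lemma~\ref{lem:passage}(a) gives $A_j\leq\alpha^{-1}$ and allows us to take $N_j=P:=b^7$. By \eqref{eq:free}, the number of the other steps among the first $j$ is at most $(j-1)/(10p+10)$. Put $N_{m+1}=P$, which bounds the derivatives of $\zeta$. Then
\begin{equation}\label{eq:prod}
A_1\cdots A_m\leq\alpha^{-9m/10},\qquad A_i\cdots A_{j-1}N_j\leq P\alpha^{-(j-i)+(j-1)/10}\quad(1\leq i\leq j\leq m+1).
\end{equation}

Now let the solution start on the graph of $\zeta$, and regard the $x_j$ as functions of $s$. The chain rule and \eqref{eq:prod} give
\begin{align*}
|\p_wx_{i-1}|&\leq\sum_{j=i}^{m+1}A_i\cdots A_{j-1}N_j\leq2P\alpha^{(i-1)/10},\\
|\p_w^2x_0|&\leq\sum_{j=1}^{m+1}A_1\cdots A_{j-1}N_j\big(1+2P\alpha^{j/10}\big)^2\leq18P^3\alpha^{1/5}.
\end{align*}
By Lemma~\ref{lem:passage}(b), the value $x^+(s)=\xi(s,x_0(s))$ at time $0$ satisfies
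\[
\p_w^2x^+\geq1-\alpha^{-1}\big(4P+4P^2+18P^3\alpha^{1/5}\big)\geq1/2 .
\]
Moreover, any two solutions which are high at $-T_k$ differ at time $0$ by at most $|X|\alpha^{-1-9m/10}$. The one which starts at $\gamma^+$ lies above $\phi_F^+$. Hence $x^+(s)\geq\phi^+_F(s)-|X|\alpha^{-9T_k/10}$.

Let $x^-(s)$ be the value at time $0$ of the solution which ends on the graph of $\zeta$ at time $T_k$. By time reversal, it obeys the mirrored estimates. So $\Delta=x^+-x^-$ satisfies
\[
\p_w^2\Delta\geq1\quad\text{and}\quad\Delta\geq-2|X|\alpha^{-9T_k/10}\qquad\text{on the convex set }\I_{k-1}.
\]
Since solutions do not cross, $\I_k=\{s\in\I_{k-1}\colon\Delta(s)<0\}$. This set is convex. For $s,s'\in\I_k$, the value of $\Delta$ at their midpoint is at most $-|s-s'|^2/8$. Therefore $|s-s'|^2\leq16|X|\alpha^{-9T_k/10}\leq\alpha^{-2T_k/3}$. None of the largeness conditions on $b$ depended on $k$.
\end{proof}

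\subsection{Proof of Theorem~\ref{thm:pos}}
Let $\Omega$ be the set of $s\in\T^d$ for which $-1/2$ lies in no window. By Proposition~\ref{prop:ind}(b), almost no $s$ has a visit of infinite order, and
\[
\Leb(\T^d\setminus\Omega)\leq\sum_{k\geq1}(2T_k+1)\Leb(\I_{k-1})\longrightarrow0 .
\]
By Poincar\'e recurrence, almost every $s\in\Omega$ satisfies $s-n\omega\in\Omega$ for infinitely many $n>0$. For such $n$, the interval $[-n-1/2,-1/2]$ is passable by Proposition~\ref{prop:ind}(a). By (C1), the largest entire solution over $s$ is thus high at $-1/2$.

Fix $\eps>0$ and restrict to $\|s\|\geq\eps$. There $a^+$ is $\cC^1$, and there is $c_\eps>0$ such that $f\geq c_\eps$ for $z\leq x\leq a^+-\eps$ and $f\leq-c_\eps$ for $x\geq a^++\eps$. Together with \eqref{eq:above}, this shows that a solution which is high at $-1/2$ satisfies $|x-a^+|\leq\eps$ on $[-1/2+\eps,1/2]$ once $b$ is large. Hence $\phi_F^+\to a^+$ in measure. Time reversal gives $\phi_F^-\to a^-$. The last assertion of the theorem follows because $\int(a^+-a^-)>0$. \qed

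\section{Genericity of smooth bifurcations}\label{sec:neg}
The notation of Section~\ref{sec:pos} is no longer in force. We call a field $F$ \emph{critical} if it is $\cC^\infty$ and viable, while $F-\eps$ is not viable for any $\eps>0$. Theorem~\ref{thm:neg} will follow from the next statement.

\begin{prop}\label{prop:perturb}
There is an absolute constant $N_0$ with the following property. Let $F$ be critical, let $L=\max_\Gamma|F_x|$ and assume $\B(\rho)>N_0L$. Then there are functions $v\in\cC^\infty(\T^D)$ such that $F+v$ is viable and both $\|v\|_{\cC^2}$ and $G(F+v)$ are arbitrarily small.
\end{prop}

By the assumption, there is a sequence of integers $q\to\infty$ and of vectors $\rho_q=(p/q,1)$, with $p\in\Z^d$, such that
\[
\rho=\rho_q+\eta w_0,\qquad w_0\in\R^d,\quad|w_0|=1,\quad0<\eta\leq e^{-N_0Lq}.
\]
Here $\eta$ and $w_0$ depend on $q$. Cancelling common factors, we may assume that $p/q$ has order $q$ in $\T^d$. All orbits of $\rho_q$ are then closed, with least period $q$. Below, $q$ is always a large member of this sequence. Adding a function of $\theta$ to $F$ does not change $L$, so the sequence can be kept fixed.

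We write $O_*(A)$ for a quantity bounded by $Ce^{NLq}A$, where $N$ is an absolute constant and $C$ does not depend on $q$. Only finitely many values of $N$ occur. We choose $N_0$ so large that all the factors $e^{NLq}$ are $o(\eta^{-1/20})$.

For a function $\varphi$ on $\T^D$, put
\[
\langle\varphi\rangle(\theta)=\frac1q\int_0^q\varphi(\theta+t\rho_q)\,dt,\qquad
\mathcal J\varphi(\theta)=\frac1q\int_0^qt\,\varphi(\theta+t\rho_q)\,dt .
\]
Integration by parts gives $\p_{\rho_q}\mathcal J\varphi=\varphi-\langle\varphi\rangle$.

\subsection{Periodic approximation}
\begin{lem}\label{lem:periodic}
Let $F$ be critical. For large $q$, there are smooth functions $E$, $\bar x$ and $h>0$ on $\T^D$ such that
\begin{equation}\label{eq:periodic}
\p_{\rho_q}E=0,\qquad\p_{\rho_q}\bar x=F(\cdot,\bar x)-E,\qquad\p_{\rho_q}h=F_x(\cdot,\bar x)\,h .
\end{equation}
As $q\to\infty$, we have $\max|E|\to0$, and $\bar x$ stays in a compact subset of the interior of $X$. The $\cC^3$-norms of $E$, $\bar x$, $h$ and $1/h$ are $O_*(1)$.
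\end{lem}
\begin{proof}
Let $\eps>0$ be so small that $F+2\eps$ is admissible, and consider
\begin{equation}\label{eq:pereq}
\dot x=F(\theta+t\rho_q,x)-E .
\end{equation}
Let $y$ be the convolution of $\phi_F^+$ with a smooth probability density of small support. Then $\p_\rho y$ is the convolution of $F(\cdot,\phi^+_F)$ with the same density. By Jensen's inequality and uniform continuity, $\p_\rho y\leq F(\cdot,y)+\eps/2$. For large $q$, we get $\p_{\rho_q}y\leq F(\cdot,y)+\eps$. By (C1), equation \eqref{eq:pereq} has a $q$-periodic solution over every $\theta$ when $E=-\eps$. By (C1), (C2) and criticality, it has none when $E\geq\eps$ and $q$ is large.

Let $E(\theta)\in[-\eps,\eps)$ be the largest value for which there is a $q$-periodic solution over $\theta$, and let $\bar x(\theta)$ be the initial value of such a solution. As $\eps$ was arbitrary, $\max|E|\to0$. At the extrema of the solution we have $F=E$, so it keeps a uniform distance from $\gamma^\pm$. Write the time-$q$ map of \eqref{eq:pereq} as $x\mapsto x+P(\theta,E,x)$. Maximality of $E(\theta)$ and the implicit function theorem give
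\begin{equation}\label{eq:neutral}
P=P_x=0\qquad\text{at }(\theta,E(\theta),\bar x(\theta)).
\end{equation}

For given $\theta$, this system has no other solution. Indeed, let $x_1$ and $x_2$ be $q$-periodic solutions with parameters $E_1$ and $E_2$, and suppose $\cE(0,q)=1$ along $x_1$. By concavity, $\varphi=x_2-x_1$ satisfies $\dot\varphi-F_x(\cdot,x_1)\varphi\leq E_1-E_2-c\varphi^2$. Integrating against the periodic weight $\cE(0,t)^{-1}$, we get $E_2\leq E_1$, with equality only if $x_1=x_2$. If both solutions satisfy \eqref{eq:neutral}, their roles can be exchanged.

Uniqueness yields the first two identities in \eqref{eq:periodic}. At the solution of \eqref{eq:neutral}, we have $P_E=-\int_0^q\cE(t,q)\,dt\leq-e^{-Lq}$ and, by \eqref{eq:var}, $P_{xx}\leq-ce^{-Lq}$. The Jacobian determinant of $(P,P_x)$ with respect to $(E,x)$ is $P_EP_{xx}$. By the variational equations, the derivatives of $P$ up to order four are $O_*(1)$. So $E$ and $\bar x$ are smooth and obey the stated bounds. Finally, $P_x=0$ means that $\langle F_x(\cdot,\bar x)\rangle=0$, and we take $h=\exp\mathcal J(F_x(\cdot,\bar x))$. Note that $|\log h|\leq Lq$.
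\end{proof}

Each closed $\rho_q$-orbit carries a probability measure $\mu$ with density proportional to $1/h$. For the operator $\cL=\p_{\rho_q}-F_x(\cdot,\bar x)$, we have $\cL\varphi=h\,\p_{\rho_q}(\varphi/h)$. Therefore
\begin{equation}\label{eq:adjoint}
\int\cL\varphi\,d\mu=0\qquad\text{for all }\varphi\in\cC^1(\T^D).
\end{equation}

\subsection{Flattening one direction at a time}
We say that a critical field has \emph{type $(k,\eps)$} if, for all large $q$ and at every point of $\T^D$, the restriction of $D^2E$ to $\R^d$ has at most $k$ eigenvalues larger than $\eps$. Every critical field has type $(d,\eps)$.

\begin{lem}\label{lem:rank}
There is $C_0=C_0(\rho)$ with the following property. Let $F$ be critical of type $(k,\eps)$, where $k\geq1$ and $0<\eps\leq1$, and let $F+C_0\eps$ be admissible. Then there is $v\in\cC^\infty(\T^D)$ with $\|v\|_{\cC^2}\leq C_0\eps$ such that $F+v$ is critical of type $(k-1,\eps)$.
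\end{lem}
The idea is that $\rho$-orbits drift very slowly across the closed $\rho_q$-orbits, in the direction $w_0$. Near the minimum of $E$, this drift lets us absorb the curvature of $E$ in that direction into a change of $\bar x$. We then show that all later approximants inherit the gain.

\begin{proof}
\emph{Step 1: the perturbation.} Fix a large $q$ and put $R=\eta^{1/3}$. After a translation, $E$ is minimal at $0$. For $|s|<1/(2q)$, the map $(s,t)\mapsto s+t\rho_q$ defines coordinates $(s,t)\in\R^d\times\R/q\Z$ on a tube about the closed orbit of $0$. In these coordinates $E=E(s)$ and $\p_\rho=\p_t+\eta\p_{w_0}$.

The quadratic form $Q_1(s)=\frac12D^2E(0)(s,s)$ is positive semi-definite. By assumption, it is within $\eps$ of a sum of squares $\ell_1^2+\dots+\ell_k^2$ of linear forms of norm $O_*(1)$. We may assume $\ell_1(w_0)\geq0$. Replace $\ell_1(s)$ by $\ell_1(s)+\eps(1+|\ell_1|)^{-1}s\cdot w_0$. The sum then becomes a form $Q\geq0$ of rank at most $k$, with $\|Q-Q_1\|\leq4\eps$ and $1/Q(w_0)=O_*(1)$. Write
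\[
Q=\ell^2+Q^\flat,\qquad\ell=Q(w_0,\cdot)/\sqrt{Q(w_0)} .
\]
Then $Q^\flat$ is positive semi-definite, vanishes on $\R w_0$, and has rank at most $k-1$.

Multiplying $h$ by a function which is constant on $\rho_q$-orbits, we arrange that $\langle\frac12F_{xx}h+1/h\rangle=0$, where $F_{xx}$ is evaluated at $\bar x$. This is possible since $F_{xx}<0$, and it preserves the bounds of Lemma~\ref{lem:periodic}. The function $h_2=h\,\mathcal J(\frac12F_{xx}h+1/h)$ has $\cC^3$-norm $O_*(1)$ and satisfies $\cL h_2=\frac12F_{xx}h^2+1$.

Fix a smooth $\chi_0\colon[0,\infty)\to[0,1]$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Put $\chi=\chi_0(|s|/(2R))$ and $\chi_1=\chi_0(|s|/R)$, extended by zero to $\T^D$. Define
\begin{gather*}
\xi=-\chi\,\ell(s),\qquad y=\bar x+\xi h+\xi^2h_2,\\
W=\chi Q-\xi^2+(1-\chi)(E-E(0))+R^3(1-\chi_1).
\end{gather*}
We have $D^j\xi=O_*(R^{1-j})$ for $0\leq j\leq3$. In particular, $y$ takes values in $X$. With $\cT$ the tube $\{|s|\leq2R\}$, we also have
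\begin{equation}\label{eq:W}
W\geq0,\qquad W=Q^\flat+R^3(1-\chi_1)\ \text{ on }\cT,\qquad W\geq R^3\ \text{ off }\cT .
\end{equation}
Since $\p_{\rho_q}\xi=0$ and $\cL h=0$, Taylor's formula gives
\[
F(\cdot,y)-\p_{\rho_q}y=E-\xi^2+\xi^3\Psi(\theta,\xi),
\]
where the function $\Psi$ has $\cC^2$-norm $O_*(1)$. Hence $v_0:=W-F(\cdot,y)+\p_\rho y$ equals
\[
-E(0)+\chi(Q-Q_1)+\chi(Q_1-E+E(0))+R^3(1-\chi_1)-\xi^3\Psi+\eta\,\p_{w_0}y .
\]
The first term is $o(1)$. The second has $\cC^2$-norm at most $C(\rho)\eps$. The next three have $\cC^2$-norm $O_*(R)$, and the last has $\cC^2$-norm $O_*(\eta R^{-2})=O_*(R)$. So $\|v_0\|_{\cC^2}\leq C_0\eps/2$ for a suitable $C_0(\rho)$ and large $q$.

\emph{Step 2: the perturbed field is almost critical.} Since $W\geq0$, the function $y$ provides subsolutions for $F+v_0$. Let $\delta\geq0$ be the largest number for which $\tilde F=F+v_0-\delta$ is viable. Then $\tilde F$ is critical and
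\begin{equation}\label{eq:y}
\p_\rho y=\tilde F(\cdot,y)-W+\delta .
\end{equation}
Consider the $\rho$-orbit of $0$ for $|t|\leq T=R/\eta$. On it, $s=\eta tw_0$, so $W=0$ and $\xi=-\eta t\,\ell(w_0)$. By \eqref{eq:periodic} and the mean value theorem,
\[
F_x(\cdot,y)=\frac d{dt}\log h+\eta t\,A(t)+O_*(\eta),\qquad\text{where }A>0\text{ and }1/A=O_*(1).
\]
As $\eta T^2=\eta^{-1/3}$, the weight $m(t)=\exp(-\int_0^tF_x(\cdot,y))$ satisfies $m(\pm T)\leq\exp(-\eta^{-1/4})$. Let $x$ be an entire solution for $\tilde F$ over $0$. By concavity and \eqref{eq:y}, $\frac d{dt}\big(m(x-y)\big)\leq-\delta m$ on $[-T,T]$. Integrating and using $m\geq e^{-L}$ on $[0,1]$, we obtain
\begin{equation}\label{eq:delta}
\delta\leq2e^L|X|\exp(-\eta^{-1/4}).
\end{equation}
In particular, $v=v_0-\delta$ satisfies $\|v\|_{\cC^2}\leq C_0\eps$.

\emph{Step 3: later approximants concentrate in the tube.} Let $\tilde q$ be a later member of our sequence, with vector $\tilde\rho$. Let $\tilde E$, $\tilde x$ and $\tilde\cL$ be the objects $E$, $\bar x$ and $\cL$ which belong to $\tilde F$ and $\tilde q$. Fix any closed $\tilde\rho$-orbit, with its measure $\mu$, and any unit vector $w\in\R^d$. We call a quantity \emph{negligible} if it is $O(\eta^n)$ for every $n$, uniformly in $\tilde q$, the orbit and $w$, provided $\tilde q$ is large enough in terms of $q$. Equality up to a negligible error is written $\approx$.

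Apply \eqref{eq:adjoint} to $y-\tilde x$. By \eqref{eq:y} and concavity,
\[
\int\big(W+c(y-\tilde x)^2\big)\,d\mu\ \leq\ \delta+\max|\tilde E|+|\tilde\rho-\rho|\max|Dy| ,
\]
where $c=\frac12\min|F_{xx}|$. The right-hand side is negligible, by \eqref{eq:delta} and Lemma~\ref{lem:periodic}. Since $W\geq0$, we have $|DW|^2\leq2W\max\|D^2W\|$. Together with \eqref{eq:W}, this gives
\begin{equation}\label{eq:conc}
\int|y-\tilde x|\,d\mu\approx0,\qquad\int|DW|\,d\mu\approx0,\qquad\mu(\T^D\setminus\cT)\approx0 .
\end{equation}
Put $\cL_y=\p_\rho-F_x(\cdot,y)$. By \eqref{eq:adjoint} and \eqref{eq:conc},
\begin{equation}\label{eq:adjoint2}
\int\cL_y\varphi\,d\mu\approx0\qquad\text{if }\|\varphi\|_{\cC^1}\text{ is bounded by a fixed power of }1/\eta .
\end{equation}

\emph{Step 4: the Hessian of $\tilde E$.} Define smooth functions on $\T^D$ by
\[
\Phi(\theta)=-\chi\int_0^{s\cdot w_0/\eta}F_x\big(\theta-t\rho,y(\theta-t\rho)\big)\,dt,\qquad\psi=\p_w\Phi .
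\]
The $\cC^1$-norm of $\psi$ and the $\cC^3$-norm of $y$ are bounded by a fixed power of $1/\eta$. On $\cT$ we have $\p_\rho\Phi=-F_x(\cdot,y)$, and therefore
\begin{equation}\label{eq:psi}
\p_\rho\psi+F_{wx}(\cdot,y)+F_{xx}(\cdot,y)\,y_w=0\qquad\text{on }\cT .
\end{equation}
Consider the concave quadratic polynomial in $Y\in\R$
\[
H_\rho(\theta,x,Y)=\tilde F_{ww}+2\psi\tilde F_w+2(F_{wx}+\p_\rho\psi)Y+F_{xx}Y^2
\]
and its maximum $H^*_\rho(\theta,x)=\tilde F_{ww}+2\psi\tilde F_w+(F_{wx}+\p_\rho\psi)^2/|F_{xx}|$. Define $H_{\tilde\rho}$ and $H^*_{\tilde\rho}$ in the same way, with $\p_{\tilde\rho}\psi$ in place of $\p_\rho\psi$. The size of $H^*_\rho$ and its Lipschitz constant in $x$ are bounded by a fixed power of $1/\eta$. By \eqref{eq:psi},
\begin{equation}\label{eq:max}
H_\rho^*(\cdot,y)=H_\rho(\cdot,y,y_w)\qquad\text{on }\cT .
\end{equation}
Differentiating $\p_{\tilde\rho}\tilde x=\tilde F(\cdot,\tilde x)-\tilde E$ and \eqref{eq:y} once and twice in the direction $w$, we find
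\begin{align*}
\tilde\cL\tilde x_w&=\tilde F_w(\cdot,\tilde x)-\tilde E_w,&
\tilde\cL(\tilde x_{ww}+2\psi\tilde x_w)&=H_{\tilde\rho}(\cdot,\tilde x,\tilde x_w)-\tilde E_{ww}-2\psi\tilde E_w,\\
\cL_yy_w&=\tilde F_w(\cdot,y)-W_w,&
\cL_y(y_{ww}+2\psi y_w)&=H_\rho(\cdot,y,y_w)-W_{ww}-2\psi W_w .
\end{align*}
We integrate these identities against $\mu$, using \eqref{eq:adjoint}, \eqref{eq:conc} and \eqref{eq:adjoint2}. The derivatives of $\tilde E$ are constant on the orbit. The left column gives
\[
\tilde E_w=\int\tilde F_w(\cdot,\tilde x)\,d\mu\approx\int\tilde F_w(\cdot,y)\,d\mu\approx\int W_w\,d\mu\approx0 .
\]
With \eqref{eq:max}, the right column then gives
\begin{align*}
\tilde E_{ww}&\approx\int H_{\tilde\rho}(\cdot,\tilde x,\tilde x_w)\,d\mu\ \leq\ \int H^*_{\tilde\rho}(\cdot,\tilde x)\,d\mu\\
&\approx\int H^*_\rho(\cdot,y)\,d\mu\approx\int H_\rho(\cdot,y,y_w)\,d\mu\approx\int W_{ww}\,d\mu .
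\end{align*}
Note that no bound on $\tilde x_w$ was needed. By \eqref{eq:W} and \eqref{eq:conc}, the last integral is $2Q^\flat(w)+O(R)$. So if $q$ is large enough, then for all large $\tilde q$ we have $\tilde E_{ww}\leq\eps$ on all of $\T^D$ for every unit vector $w$ in the kernel of $Q^\flat$. This kernel has codimension at most $k-1$, so $\tilde F$ has type $(k-1,\eps)$.
\end{proof}

\subsection{Closing the gap}
\begin{proof}[Proof of Proposition~\ref{prop:perturb}]
Let $\eps>0$ be small. Applying Lemma~\ref{lem:rank} $d$ times, we may assume that $F$ has type $(0,\eps)$, at the cost of a perturbation of size $dC_0\eps$. All fields in this proof are admissible if $\eps$ is small enough.

Take $q$ large. Functions on $\T^D$ which are constant on $\rho_q$-orbits correspond to functions on $\R^d$ with periods $\Z^d+\Z p/q$. We regard $E$ in this way, so that $D^2E\leq\eps$. Let $U(s)=E(s)+\frac12\sqrt\eps\,|s|^2$, let $\check U$ be its convex envelope, and put $\check E=\check U-\frac12\sqrt\eps\,|s|^2$. Translation by a period changes $U$ by an affine function. So $\check E$ has the same periods as $E$, and $\min E\leq\check E\leq E$.

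The value $\check U(s)$ is the infimum of $\sum\lambda_iU(s_i)$ over all convex combinations $s=\sum\lambda_is_i$. Shifting all the $s_i$ by $\pm s'$, we get
\[
0\leq\check U(s+s')+\check U(s-s')-2\check U(s)\leq(\eps+\sqrt\eps)|s'|^2 .
\]
By mollifying $\check E$, we thus obtain a smooth function $E_1$ with the same periods such that $|E_1-\check E|\leq\eta$ and $-\sqrt\eps\leq D^2E_1\leq\eps$. As a function on $\T^D$, it has $\cC^2$-norm at most $C(\rho)\sqrt\eps+o(1)$.

Let $\mathcal A=\{\check E=E\}$. On $\mathcal A$ we have $0\leq D^2U\leq\eps+\sqrt\eps$. For each $s'\in\R^d$, a minimum point $s$ of $U(s)-\sqrt\eps\,s'\cdot s$ lies in $\mathcal A$ and satisfies $s+DE(s)/\sqrt\eps=s'$. So the map $s\mapsto s+DE(s)/\sqrt\eps$ of $\T^d$ sends $\mathcal A$ onto $\T^d$, and its Jacobian on $\mathcal A$ is at most $(1+\sqrt\eps)^d$. Hence
\begin{equation}\label{eq:contact}
\Leb(\mathcal A)\geq(1+\sqrt\eps)^{-d}\geq1-d\sqrt\eps .
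\end{equation}
The corresponding union of closed orbits in $\T^D$ has the same measure, and we call it $\mathcal A$ too.

Put $v=\eta-E_1+\eta\,\p_{w_0}\bar x$. Then $\|v\|_{\cC^2}\leq C(\rho)\sqrt\eps+o(1)$, and
\[
W:=F(\cdot,\bar x)+v-\p_\rho\bar x=E-E_1+\eta\geq0 .
\]
So $F+v$ is viable. Let $\theta\in\mathcal A$. Then $W\leq2\eta$ on the closed orbit of $\theta$, and hence $W(\theta+t\rho)=O_*(\sqrt\eta)$ for $|t|\leq\eta^{-1/2}$. Let $x$ be any entire solution for $F+v$ over $\theta$. By concavity and \eqref{eq:periodic}, the function $u=(x-\bar x)/h$ satisfies
\[
\dot u\leq W/h-chu^2+O_*(\eta)\leq O_*(\sqrt\eta)-c(\min h)\,u^2\qquad(|t|\leq\eta^{-1/2}).
\]
Lemma~\ref{lem:riccati} gives $u(0)=O_*(\eta^{1/4})$. Thus $\phi^+_{F+v}-\phi^-_{F+v}=O_*(\eta^{1/4})$ on $\mathcal A$. By \eqref{eq:contact}, $G(F+v)\leq d\sqrt\eps\,|X|+o(1)$. It remains to take $\eps$ small and then $q$ large.
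\end{proof}

\subsection{Proof of Theorem~\ref{thm:neg}}\label{sec:baire}
For $\eps>0$, let $\mathscr O_\eps$ be the set of families in $\Sc^\circ$ with $G(F_{\beta_c})<\eps$. By (C1), a family in $\Sc^\circ$ belongs to $\mathscr O_\eps$ if and only if one of its members is viable and satisfies $G<\eps$.

The set $\mathscr O_\eps$ is open. Indeed, given a family in $\mathscr O_\eps$, (C2) yields $\beta<\beta_c$ with $G(F_\beta)<\eps$. By strict concavity, the mean $y$ of the two continuous invariant graphs of $F_\beta$ satisfies $\p_\rho y\leq F_\beta(\cdot,y)-c$ for some $c>0$. So all fields near $F_\beta$ are viable, and they satisfy $G<\eps$ by (C2).

Now take a family in the open set of the theorem. After a small perturbation, it is $\cC^\infty$. Then $F_{\beta_c}$ is critical: if $F_{\beta_c}-c$ were viable for some $c>0$, so would be $F_\beta$ for some $\beta>\beta_c$. By Proposition~\ref{prop:perturb}, there are arbitrarily $\cC^2$-small $v$ with $(F_\beta+v)\in\mathscr O_\eps$. Thus $\mathscr O_\eps$ is dense in that open set. The families in $\bigcap_n\mathscr O_{1/n}$ undergo smooth bifurcations. \qed

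\section{The quasiperiodically driven logistic equation}\label{sec:logistic}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g\in\mathscr G$. We first check that \eqref{eq:logistic} lies in $\Sc$ for large $b$, whatever $\rho$ is. Only the condition on $F_1$ needs an argument. On the orbit through the maximum of $g$, we have $g\geq1-b^{-1/2}/2$ for $|t|\leq cb^{-1/4}$. There $F_1\leq-b^{1/2}/2$, so a solution would decrease by at least $cb^{1/4}>|X|$. Hence $F_1$ has no invariant graph.

If $g>0$, the family even lies in $\Sc^\circ$. Indeed, (S1), (S3) and (S4) hold with strict inequalities, and non-viability is an open condition. For fields near $F_0=b(1-x^2)$, the strips $|x\mp1|\leq1/2$ are invariant and uniformly contracted in forward and backward time, respectively. So each of them contains a continuous invariant graph.

\emph{(i) implies (ii) and \eqref{eq:lyap}.} For $\beta\leq1-b^{-1/2}$, the constant $0$ is a subsolution. Thus $1-b^{-1/2}\leq\beta_c<1$, and $F_{\beta_c}/b$ converges in $\cC^2$ to $f_*=1-g-x^2$. This field is simply pinched, with $a^\pm=\pm\sqrt{1-g}$. By Theorem~\ref{thm:pos}, the bifurcation is non-smooth for large $b$, and $\phi^\pm\to a^\pm$ in $L^1$. Since $\lambda(\phi^\pm)=-2b\int\phi^\pm$, this proves \eqref{eq:lyap}.

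\emph{(i) implies (iii).} By an affine change of $x$, we may assume $X=[-2,2]$. Take a positive $g\in\mathscr G$. Let $b_0$ and the open set $\mathcal V$ be given by Theorem~\ref{thm:pos} for the above $f_*$ and a small $\eps$. Fix $b\geq b_0$ so large that \eqref{eq:logistic} lies in $\Sc^\circ$ and $F_\beta\in b\mathcal V$ for all $\beta\in[\beta_1,1]$, where $\beta_1=1-2b^{-1/2}$. We also have $F_{\beta_1}(\cdot,0)>0$, which forces $\beta_c\geq\beta_1$. All these conditions are $\cC^2$-open. So every nearby family undergoes a non-smooth bifurcation.

\emph{The case $\B(\rho)=\infty$.} By Theorem~\ref{thm:neg}, (iii) fails. Let $\mathscr G_+$ be the open subset of $\cC^2(\T^D)$ formed by the positive functions with a unique global maximum point and a non-degenerate Hessian there. For $g\in\mathscr G_+$ and $b\in\N$, consider the family
\[
b(1-x^2-\sigma g),\qquad0\leq\sigma\leq2/\min g .
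\]
After a linear change of the parameter, it lies in $\Sc^\circ$ and depends continuously on $g$. Let $\sigma_c>0$ be its critical parameter. Adding $v$ to the field at $\sigma_c$ amounts to replacing $g$ by $g-v/(b\sigma_c)$. By the argument of Section~\ref{sec:baire}, the set of $g$ whose family lies in $\mathscr O_\eps$ is therefore open and dense in $\mathscr G_+$.

So for a residual set of $g\in\mathscr G_+$, the bifurcation is smooth for all $b\in\N$. Dividing $g$ by its maximum does not change the field at the critical parameter, and the functions so obtained are dense in $\mathscr G$. For large $b$, that field is the member $F_{\beta_c}$ of \eqref{eq:logistic}. This proves the last assertion of the theorem and shows that (ii) fails.
\end{proof}

\end{document}
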